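\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Def}{Def}
\newcommand{\set}[2]{\{#1 : #2\}}
\newcommand{\seq}[2]{\langle #1 : #2\rangle}

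\title{Models with irreparable failure of choice for reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morris showed in 1970 that a model of ZF need not extend to a model of ZFC with the same ordinals. Can one at least always extend it so that the reals are well-orderable, or so that countable choice holds for sets of reals? Gitik's model, in which all uncountable cardinals are singular, is a counterexample, but it requires large cardinals.

We give a counterexample without large cardinals, in which the failure is visible in second-order arithmetic. We construct a countable transitive model $M$ of ZF, with the same cardinals and cofinalities as its constructible universe, such that in \emph{every} transitive ZF model $N\supseteq M$ with the same ordinals
\begin{itemize}
\item the reals cannot be well-ordered;
\item countable choice fails for some projective sequence of sets of reals.
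\end{itemize}
The second conclusion is optimal: countable choice for any fixed level of the projective hierarchy can always be restored.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a countable transitive model of ZF. An \emph{outer model} of $M$ is a transitive model $N\supseteq M$ of ZF with the same ordinals. How much choice can be gained by passing to an outer model? Over the usual symmetric models, all of it can be regained by forcing. Morris~\cite{Morris} found the first model with no outer model of ZFC. It contains countable unions of countable sets whose power sets map onto arbitrarily large ordinals. Karagila~\cite{K-Morris} gave a modern proof, and showed that a model with no outer model of ZFC can satisfy $\DC_{<\kappa}$, for any prescribed $\kappa$. The models of Fernengel and Koepke~\cite{FK} provide further examples (see \cite[\S4]{K-Morris}). For set forcing, Hayut and Shani~\cite{HS} constructed a model all of whose generic extensions violate DC, and showed that DC for reals fails after certain collapses.

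These results do not show that choice for sets of reals is beyond repair. Indeed, the reals are well-orderable in Karagila's version of the Morris model. This leaves the following question.

\begin{quote}
Can every model of ZF be extended, without adding ordinals, so that the reals are well-orderable, or at least so that $\AC_\omega(\R)$ holds? If not, does a counterexample require large cardinals?
\end{quote}

Here $\AC_\omega(\R)$ is countable choice for sets of reals. A counterexample is provided by Gitik's model~\cite{Gitik}, in which every limit ordinal has cofinality $\omega$. In any of its outer models $\omega_1$ is singular, and so $\AC_\omega(\R)$ fails. Gitik starts from a proper class of strongly compact cardinals, and his conclusion is known to have considerable large cardinal strength~\cite{BS}. Moreover, the singularity of $\omega_1$ does not by itself yield a definable witness to the failure. We have not seen the second half of the question posed in print, and we know of no earlier counterexample which avoids large cardinals.

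Our main result gives such a counterexample. It applies even to \emph{projective choice}: the statement that if $P\subseteq\omega\times\R$ is projective and all of its sections $P_k$ are nonempty, then $\prod_k P_k\neq\emptyset$. This is the choice scheme of second-order arithmetic. For this principle we know of no earlier counterexample under any hypothesis.

\begin{thm}\label{thm:main}
Suppose that ZF has a transitive model. Then there is a countable transitive model $M$ of ZF, with the same cardinals and cofinalities as $L^M$, such that projective choice fails in every outer model of $M$.
\end{thm}

In particular, no set forcing, ZF-preserving class forcing or symmetric extension over $M$ well-orders the reals, or makes the continuum hypothesis true in the form $|\R|=\aleph_1$.

\subsection{How much choice can be restored}
The construction works over any model of $V=L$, and gives the following.

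\begin{thm}\label{thm:general}
Let $L$ be a countable transitive model of $\ZFC+V=L$. There is a countable outer model $M$ of $L$, with the same cardinals and cofinalities, such that for every outer model $N$ of $M$, writing $\kappa=\omega_1^N$:
\begin{itemize}
\item if $N$ satisfies projective choice, then $L_\kappa\models\ZFC$;
\item if $N$ satisfies $\AC_\omega(\R)$, then $\kappa$ is inaccessible in $L$.
\end{itemize}
\end{thm}

Theorem~\ref{thm:main} is the case where $L$ is the minimal transitive model of ZF. The next proposition is a routine application of the method of Feferman and L\'evy~\cite{FL}. It shows that projective choice cannot be replaced in Theorem~\ref{thm:main} by finitely many of its instances, and that some restriction on the height of the model is needed. In ZF, we call $\kappa>\omega$ \emph{inaccessible} if no $V_\alpha$ with $\alpha<\kappa$ can be mapped cofinally into $\kappa$.

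\begin{prop}\label{prop:sharp}
Let $W$ be a countable transitive model of ZF.
\begin{enumerate}
\item For each $n$, some outer model of $W$ satisfies countable choice for $\boldsymbol{\Sigma}^1_n$ relations.
\item If some rank initial segment $W_\kappa\in W$ satisfies ZF, then some outer model of $W$ satisfies projective choice.
\item If $W$ has an inaccessible cardinal, then some outer model of $W$ satisfies $\AC_\omega(\R)$.
\end{enumerate}
\end{prop}

\subsection{An outline of the construction}
We do not know in advance which cardinal of $L$ will become $\omega_1^N$, so we prepare an obstruction at every successor cardinal $\lambda^+$. Karagila~\cite{K-Fodor} showed that in ZF a regular cardinal can have countably many subsets $S_n$, each containing a club, whose intersection is empty. In that situation, choosing a club inside each $S_n$ makes the cardinal singular.

We arrange this at each $\lambda^+$, with two additional features. The sets $S_n$ are definable over $L_{\lambda^+}$, and each contains a club which is \emph{coded by a subset of $\lambda$}. If $\lambda^+$ becomes $\omega_1^N$, then the codes become reals, and choosing one for each $n$ is an instance of projective choice.

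The sets $S_n$ classify ordinals by the level of $L$ at which they are collapsed. Sets of this kind, each of which can be made to contain a club although they cannot all do so at once, were used by S.~Friedman~\cite{Friedman}. For regular $\lambda$ we code the clubs by almost disjoint forcing~\cite{JS}. For singular $\lambda$ we use a single step of Jensen's coding along a scale, and the condensation argument which proves distributivity is of the kind used in that theory~\cite{BJW}.

The main difficulty is to treat all singular cardinals together. A code at $\lambda$ adds Cohen subsets to cofinally many smaller cardinals. If the codes were independent, some fixed cardinal would receive a proper class of new subsets. We therefore make the codes branches through one tree, which has only a set of nodes below each cardinal. A code for a large $\lambda$ then shares each of its bounded parts with a node that is already present. Branches through a tree are used to protect small sets in Morris' construction and in~\cite{HS}, and our conditions, which place Cohen conditions on finitely generated subtrees, have the same shape as those of~\cite{FK}. The new ingredient is to impose a coding requirement on the tail of each branch, and to show that finitely many such requirements, at different cardinals, can be met simultaneously.

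Section~\ref{sec:prelim} defines the sets $S_n$ and the codes. Section~\ref{sec:coding} describes how to add one code, and Section~\ref{sec:construction} combines these posets along the tree. Section~\ref{sec:dist} analyzes the extensions by finitely many branches. In Section~\ref{sec:model} we define $M$ and verify ZF. The two theorems are proved in Section~\ref{sec:outer}, and Proposition~\ref{prop:sharp} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Projective choice}
Let $\HC$ be the set of all sets whose transitive closure is countable. Definability over $\HC$ always allows parameters.

\begin{lemma}[$\ZF$]\label{lem:HC}
Assume projective choice. If $Y\subseteq\omega\times\HC$ is definable over $(\HC,\in)$ and all its sections $Y_k$ are nonempty, then $\prod_k Y_k$ has a member in $\HC$. In particular, every function from $\omega$ to $\omega_1$ which is definable over $\HC$ is bounded.
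\end{lemma}
\begin{proof}
A set belongs to $\HC$ exactly when it is the image of a point under the transitive collapse of a well-founded extensional relation on a subset of $\omega$. The set of such presentations is projective, as are the relations of equality and membership between the presented sets. By induction on formulas, $Y$ is projective in the presentations. None of this uses choice. Projective choice now gives a sequence of presentations of sets $y_k\in Y_k$, and this sequence yields an enumeration of the transitive closure of $\seq{y_k}{k<\omega}$.
\end{proof}

\subsection{The sets $S^\lambda_n$}
From now on $L$ is a fixed countable transitive model of $\ZFC+V=L$. Unless another model is indicated, definitions are made in $L$, and cardinals, successors and cofinalities are those of $L$.

Call an ordinal $\gamma$ \textbf{adequate} if $L_\gamma$ satisfies $\ZF^-$, that is, ZF with Collection and without Power Set. An adequate $\gamma$ has \textbf{degree} $m<\omega$ if $L_\gamma$ satisfies ``there is a largest cardinal, and it is the $m$th successor of a limit cardinal''. An ordinal has at most one degree.

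\begin{defn}
Let $\lambda$ be an infinite cardinal and $n<\omega$. Let $S^\lambda_n$ be the set of $\delta\in(\lambda,\lambda^+)$ such that
\begin{itemize}
\item there is a largest adequate $\gamma>\delta$ for which $L_\gamma\models\delta=\lambda^+$, and
\item this $\gamma$ has degree $m$ for some $m\geq n$.
\end{itemize}
For $\xi<\lambda^+$, let $\beta_\lambda(\xi)$ be the least adequate $\beta>\max\{\xi,\lambda\}$ for which $L_\beta\models|\xi|\leq\lambda$.
\end{defn}

There are unboundedly many adequate ordinals below $\lambda^+$, so $\beta_\lambda(\xi)<\lambda^+$. Also, any $\gamma$ as in the definition is below $\lambda^+$. Thus the sequence $\seq{S^\lambda_n}{n<\omega}$ is definable over $L_{\lambda^+}$. It is decreasing, and
\[\bigcap_{n<\omega}S^\lambda_n=\emptyset.\]

\subsection{Codes}
If $\lambda$ is singular, a \textbf{ladder} for $\lambda$ is a strictly increasing sequence $\vec\mu=\seq{\mu_j}{j<\cf\lambda}$ of regular cardinals above $\cf\lambda$, with supremum $\lambda$. If $\lambda$ is regular, its only ladder is the constant sequence of length $\lambda$ with value $\lambda$. ``For almost all $j$'' means for all sufficiently large $j<\cf\lambda$. We write $f<^*g$ if $f(j)<g(j)$ for almost all $j$.

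Any family $\set{g_\alpha}{\alpha<\lambda}\subseteq\prod_j\mu_j$ has a $<^*$-upper bound in $\prod_j\mu_j$. Its value at $j$ can be taken to be the supremum of $g_\alpha(j)+1$ over $\alpha<\sup_{i<j}\mu_i$ in the singular case, and over $\alpha<j$ in the regular case.

Given a ladder, we may therefore define $f_\xi$ by recursion on $\xi<\lambda^+$ as the $<_L$-least member of $\prod_j\mu_j$ which is $<^*$-above
\begin{itemize}
\item every $f_\eta$ with $\eta<\xi$, and
\item every member of $L_{\beta_\lambda(\xi)}\cap\prod_j\mu_j$.
\end{itemize}
The sequence $\seq{f_\xi}{\xi<\lambda^+}$ is definable over $L_{\lambda^+}$ from $\vec\mu$.

\begin{defn}\label{def:code}
Fix $\lambda$ and a ladder for it. For a set $x\subseteq\lambda\times\lambda$, not necessarily in $L$, let
\[U(x)=\set{\xi<\lambda^+}{(j,f_\xi(j))\in x\text{ for almost all }j}.\]
We call $x$ an \textbf{$n$-code} for the ladder if $U(x)$ is unbounded in $\lambda^+$ and all its limit points below $\lambda^+$ belong to $S^\lambda_n$.
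\end{defn}

\section{Coding a club}\label{sec:coding}
Fix an infinite cardinal $\lambda$, a ladder $\vec\mu$ for $\lambda$, and $n<\omega$. We define a poset $\CC(\vec\mu,n)$ which adds an $n$-code. Each condition $p$ has a height $h(p)<\lambda^+$, and determines the part $u(p)$ of $U(x)$ below this height. Write $\Add(\mu)$ for the poset of partial functions from $\mu$ to $2$ of size less than $\mu$.

\begin{defn}[The singular case]\label{def:sing}
If $\lambda$ is singular, a condition in $\CC(\vec\mu,n)$ is a sequence $p\in\prod_{j<\cf\lambda}\Add(\mu_j)$ for which there is $h(p)<\lambda^+$ such that:
\begin{enumerate}
\item if $\xi<h(p)$, then $f_\xi(j)\in\dom p_j$ for almost all $j$;
\item if $h(p)\leq\xi<\lambda^+$, then $f_\xi(j)\notin\dom p_j$ for almost all $j$;
\item every limit point of
\[u(p)=\set{\xi<h(p)}{p_j(f_\xi(j))=1\text{ for almost all }j}\]
belongs to $S^\lambda_n$.
\end{enumerate}
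The order is coordinatewise extension.
\end{defn}

\begin{remark}\label{rem:bounded}
Replacing boundedly many entries $p_j$ by arbitrary members of $\Add(\mu_j)$ turns a condition into a condition, with the same $h$ and $u$.
\end{remark}

\begin{defn}[The regular case]
If $\lambda$ is regular, a condition in $\CC(\vec\mu,n)$ is a quadruple $p=(h(p),u(p),s(p),w(p))$, where
\begin{itemize}
\item $u(p)\subseteq h(p)<\lambda^+$, and every limit point of $u(p)$ belongs to $S^\lambda_n$;
\item $s(p)$ is a partial function from $\lambda\times\lambda$ to $2$, of size less than $\lambda$;
\item $w(p)\subseteq u(p)$ has size less than $\lambda$.
\end{itemize}
We let $q\leq p$ if $h(q)\geq h(p)$, $u(q)\cap h(p)=u(p)$, $s(q)\supseteq s(p)$, $w(q)\supseteq w(p)$, and $s(q)$ takes the value $1$ at each point of $\dom s(q)\setminus\dom s(p)$ of the form $(j,f_\xi(j))$ with $\xi\in w(p)$.
\end{defn}

In both cases $\CC(\vec\mu,n)\subseteq L_{\lambda^+}$, there is a trivial condition of height $0$, and $q\leq p$ implies $h(q)\geq h(p)$ and $u(q)\cap h(p)=u(p)$.

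\begin{lemma}[Extension]\label{lem:ext}
If $h(p)\leq\xi<\lambda^+$, there is $q\leq p$ with $h(q)=\xi+1$ and $u(q)=u(p)\cup\{\xi\}$. In the singular case we may keep the entries below any given $j_0<\cf\lambda$ unchanged. In the regular case we may keep $s$ and $w$ unchanged.
\end{lemma}
\begin{proof}
The regular case is immediate. In the singular case, for $j\geq j_0$, extend $p_j$ to the domain $\dom p_j\cup(f_\xi(j)+1)$. Give each new point the value $0$, except that $f_\xi(j)$, if it is new, gets the value $1$.

Let $\eta\geq h(p)$, so that $f_\eta(j)\notin\dom p_j$ for almost all $j$. Then, for almost all $j$, the value $q_j(f_\eta(j))$ is $0$ if $\eta<\xi$, is $1$ if $\eta=\xi$, and is undefined if $\eta>\xi$. Finally, adding one point to $u(p)$ creates no limit points.
\end{proof}

\begin{lemma}\label{lem:addcode}
Forcing with $\CC(\vec\mu,n)$ adds an $n$-code for $\vec\mu$.
\end{lemma}
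\begin{proof}
Let $g$ be generic. Let $x$ be the set of pairs $(j,\alpha)$ such that, for some $p\in g$, we have $p_j(\alpha)=1$ in the singular case, or $s(p)(j,\alpha)=1$ in the regular case. By Lemma~\ref{lem:ext} it suffices to show that $U(x)\cap h(p)=u(p)$ for each $p\in g$. In the singular case this follows from clause (1) of Definition~\ref{def:sing}.

Suppose that $\lambda$ is regular and $\xi<h(p)$. If $\xi\in u(p)$, then $\xi\in w(q)$ for some $q\in g$. Any point can be added to the domain of $s$ with the value $1$. So by genericity $(j,f_\xi(j))\in x$ whenever this point is outside $\dom s(q)$, and $\xi\in U(x)$.

If $\xi\notin u(p)$ and $q\leq p$, then $\xi\notin w(q)$. As $|w(q)|<\lambda$, for almost all $j$ the point $(j,f_\xi(j))$ lies outside $\dom s(q)$ and on the graph of no $f_\eta$ with $\eta\in w(q)$. Any such point can be given the value $0$. By genericity $\xi\notin U(x)$.
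\end{proof}

\section{The construction}\label{sec:construction}
\subsection{The tree}
A \textbf{node} is a triple $t=(\nu,n,\seq{(\mu_j,k_j)}{j<\ell})$, where
\begin{itemize}
\item $\nu$ is either $1$ or an infinite regular cardinal, $n<\omega$, and $0<\ell\leq\nu$;
\item $\seq{\mu_j}{j<\ell}$ is a strictly increasing sequence of infinite regular cardinals above $\nu$;
\item each $k_j$ is a natural number.
\end{itemize}
We call $\ell$ the \textbf{length} of $t$ and the $k_j$ its \textbf{labels}, and we put $\lambda(t)=\sup_{j<\ell}\mu_j$. For $0<i\leq\ell$, the node $t\res i$ is obtained by restricting the sequence to $i$. These are the nodes \textbf{below} $t$.

A node with $\ell=\nu$ is a \textbf{leaf}. Leaves are maximal, and every node is below a leaf. A leaf $b$ is \textbf{regular} if $\nu=1$, and \textbf{singular} otherwise. In the first case $\lambda(b)$ is regular and has a unique ladder. In the second case $\lambda(b)$ is singular and $\seq{\mu_j}{j<\nu}$ is a ladder for it. So each leaf $b$ determines a ladder $\vec\mu$ and a number $n=n(b)$, and every such pair comes from a leaf. Put $\CC_b=\CC(\vec\mu,n)$. This poset does not depend on the labels, whose only purpose is to provide automorphisms.

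A \textbf{support} is the downward closure of a finite, possibly empty, set of nodes. A support contains finitely many leaves, and finitely many nodes of each length.

\begin{defn}
A condition in the class forcing $\PP$ is a function $p$ whose domain is a support, such that:
\begin{itemize}
\item if $t\in\dom p$ has limit length, then $p(t)=\emptyset$;
\item if $t\in\dom p$ has successor length and is not a leaf, then $p(t)\in\Add(\lambda(t))$;
\item if $b\in\dom p$ is a leaf, then $p^b\in\CC_b$, where
\[p^b=\begin{cases}p(b)&\text{if $b$ is regular,}\\ \seq{p(b\res(j+1))}{j<\nu}&\text{if $b$ is singular of length $\nu$.}\end{cases}\]
\end{itemize}
We let $q\leq p$ if $\dom q\supseteq\dom p$ and $q(t)$ extends $p(t)$ for each $t\in\dom p$. At a regular leaf $b$ this refers to the order of $\CC_b$.
\end{defn}

Fix a filter $G\subseteq\PP$ which meets every dense class definable over $L$.

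\subsection{Restrictions}
If $\theta$ is $0$ or an uncountable limit cardinal, let $T_\theta$ consist of the nodes all of whose cardinals $\mu_j$ are below $\theta$. This is a set, since $\nu<\mu_0$. A \textbf{base} is a set $A=T_\theta\cup F$, where $F$ is a support. In particular every support is a base.

A base $A$ is downward closed. It is also closed under limits: if $t$ has limit length and all nodes strictly below $t$ are in $A$, then $t\in A$. Indeed, either all these nodes are in $T_\theta$, or cofinally many of them are below a single generator of $F$. Consequently every minimal node outside $A$ has successor length, and the intersection of $A$ with a support is a support.

It follows that the restriction $p\res A$ of a condition is a condition. Let
\[\PP_A=\set{p\in\PP}{\dom p\subseteq A},\qquad G_A=G\cap\PP_A.\]

\begin{lemma}\label{lem:glue}
Let $A$ be a base, $p\in\PP$, and $r\in\PP_A$ with $r\leq p\res A$. Then $r\cup(p\res(\dom p\setminus A))$ is a common extension of $r$ and $p$. Hence $\PP_A$ is a complete subforcing of $\PP$, and $G_A$ is $\PP_A$-generic over $L$.
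\end{lemma}
\begin{proof}
The domain of this function is the support $\dom r\cup\dom p$. At the nodes below a leaf in $\dom r$, it agrees with $r$. If $b\in\dom p\setminus A$ is a singular leaf, then only a bounded part of the branch below $b$ lies in $A$, so Remark~\ref{rem:bounded} applies. At a regular leaf outside $A$ nothing changes.
\end{proof}

Thus each $L[G_A]$ is a set-generic extension of $L$, and satisfies ZFC. If $F$ is the support generated by one leaf $b$, the conditions with domain $F$ form a dense copy of $\CC_b$ in $\PP_F$. Lemma~\ref{lem:addcode} now gives the following.

\begin{cor}\label{cor:codes}
For every ladder and every $n<\omega$, there is a support $F$ such that $L[G_F]$ contains an $n$-code for that ladder.
\end{cor}

\subsection{Permutations}
A \textbf{relabeling} is an automorphism $\pi$ of the tree, definable in $L$, which changes only labels. It acts on $\PP$ by $(\pi p)(\pi t)=p(t)$, and this action is an automorphism because $\CC_{\pi b}=\CC_b$. The filter $\pi G$ is generic, $\pi$ permutes the supports, and
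\begin{equation}\label{eq:inv}
L[(\pi G)_{\pi[F]}]=L[G_F]\quad\text{for every support }F.
\end{equation}

\begin{lemma}\label{lem:perm}
Let $A$ be a base, and suppose that $p\res A$ and $q\res A$ are compatible. Then there is a relabeling $\pi$, fixing each node of $A$, such that $\pi p$ and $q$ are compatible.
\end{lemma}
\begin{proof}
Write $A=T_\theta\cup F$. The set $\dom p\setminus A$ has finitely many minimal nodes $t_1,\dots,t_k$, each of successor length. Changing the last label of $t_i$ produces infinitely many nodes, none of them in $T_\theta$. So we can choose distinct $t_1',\dots,t_k'$ outside $A\cup\dom p\cup\dom q$ such that $t_i'$ differs from $t_i$ only in its last label. These $2k$ nodes are all minimal outside $A$, and hence pairwise incomparable.

Let $\pi$ exchange the nodes above $t_i$ with those above $t_i'$, by changing that one label, and fix all other nodes. Then $\pi$ fixes $A$ pointwise and $\dom(\pi p)\cap\dom q\subseteq A$. Take $r\in\PP_A$ extending $p\res A$ and $q\res A$. As in Lemma~\ref{lem:glue}, the union of $r$ with the parts of $\pi p$ and $q$ outside $A$ is a condition. It extends both $\pi p$ and $q$.
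\end{proof}

\section{Distributivity}\label{sec:dist}
Fix a support $F$ generated by leaves, and an infinite regular cardinal $\rho$. Let $\Q$ be the set of conditions with domain exactly $F$, which is dense in $\PP_F$. The \textbf{upper part} $p^\uparrow$ of $p\in\Q$ is obtained as follows:
\begin{itemize}
\item if $\lambda(t)\leq\rho$ and $t$ is not a regular leaf, replace $p(t)$ by $\emptyset$;
\item if $b$ is a regular leaf with $\lambda(b)<\rho$, replace $p(b)$ by the trivial condition;
\item if $b$ is a regular leaf with $\lambda(b)=\rho$, replace the components $s$ and $w$ of $p(b)$ by $\emptyset$.
\end{itemize}
At a singular leaf $b$, this either makes $p^b$ trivial or changes a bounded part of it. So $p^\uparrow\in\Q$. Let $\Q^\uparrow=\set{p^\uparrow}{p\in\Q}$.

\begin{prop}\label{prop:dist}
The intersection of $\rho$ many dense open subsets of $\Q^\uparrow$ is dense.
\end{prop}
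\begin{proof}
Fix $p_0\in\Q^\uparrow$ and dense open sets $\seq{D_i}{i<\rho}$. Let $B$ be the finite set of leaves $b\in F$ with $\lambda(b)\geq\rho$. At the other leaves, all members of $\Q^\uparrow$ are trivial.

Choose $m<\omega$ with $m\geq n(b)$ for all $b\in B$. Choose a limit cardinal above $\rho$ and above every $\lambda(t)$ with $t\in F$, and let $\Theta$ be its $(m+1)$st successor. Then $\Theta$ is adequate of degree $m$, and $L_\Theta$ contains
\[z=(F,\rho,\Q^\uparrow,p_0,\seq{D_i}{i<\rho}).\]
Let $\seq{\theta_i}{i<\rho}$ list, in increasing order, the first $\rho$ ordinals $\theta<\Theta$ such that $z\in L_\theta\prec L_\Theta$.

For $\lambda\in\set{\lambda(b)}{b\in B}$ and $i\leq\rho$, let $K^\lambda_i$ be the set of elements definable in $L_\Theta$ from parameters in
\[(\lambda+1)\cup\{z\}\cup\set{\theta_k}{k<i}.\]
For fixed $\lambda$ these form a continuous chain of elementary submodels of $L_\Theta$ of size $\lambda$, and $K^\lambda_i\prec L_{\theta_i}$ for $i<\rho$. The set $K^\lambda_i\cap L_{\lambda^+}$ is transitive. Let $\delta^\lambda_i$ be the ordinal $K^\lambda_i\cap\lambda^+$.

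We define a decreasing sequence $\seq{p_i}{i\leq\rho}$. Let $p_{i+1}$ be the $<_L$-least $q\leq p_i$ in $D_i$ such that
\[h(q^b)\geq\delta_i^{\lambda(b)}\quad\text{for all }b\in B.\]
Such a $q$ exists. Apply Lemma~\ref{lem:ext} to each $b\in B$ in turn, and then extend into $D_i$. When $b$ is singular, change only nodes $t$ which have $\lambda(t)>\rho$ and are below no other leaf of $F$.

At a limit stage $\tau\leq\rho$, let $p_\tau$ be the union of the earlier conditions, taken node by node, and componentwise at regular leaves. If this always belongs to $\Q^\uparrow$, then it is a lower bound, and $p_\rho$ lies in every $D_i$.

So assume that $p_i\in\Q^\uparrow$ for all $i<\tau$. Since $\tau\leq\rho$, the Cohen conditions and the components $s,w$ occurring in $p_\tau$ have the permitted sizes. It remains to fix $b\in B$ and show that $p_\tau^b\in\CC_b$. Write $\lambda=\lambda(b)$, $K=K^\lambda_\tau$ and $\delta=\delta^\lambda_\tau$. Note that $b\in K$, since $B$ is finite and definable from $z$.

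For $i<\tau$, the ordinals $\theta_k$ with $k<i$ are exactly those $\theta<\theta_i$ for which $z\in L_\theta\prec L_{\theta_i}$. All hulls used before stage $i$, for all the leaves in $B$, can be computed in $L_{\theta_i}$. So the recursion up to stage $i$ is definable in $L_\Theta$ from $\theta_i$ and $z$, uniformly in $i$. That is, for a single formula $\psi$ and all $i<\tau$,
\begin{equation}\label{eq:psi}
p_i^b\text{ is the unique $y$ such that }L_\Theta\models\psi(y,\theta_i,z,b).
\end{equation}
In particular $p_i^b\in K$, and so $h(p_i^b)<\delta$. By the choice of $p_{i+1}$ we get
\[\sup_{i<\tau}h(p^b_i)=\delta.\]

Let $c\colon K\to L_\gamma$ be the transitive collapse. Then $\gamma$ is adequate of degree $m$, and $L_\gamma\models\delta=\lambda^+$. The map $c$ fixes $K\cap L_{\lambda^+}$ pointwise, so it fixes $b$ and each $p^b_i$.

\begin{claim}
If $\beta>\gamma$ is adequate, then $L_\beta\models|\delta|=\lambda$ and $\seq{p^b_i}{i<\tau}\in L_\beta$.
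\end{claim}
\begin{proof}
We first show that
\begin{equation}\label{eq:levels}
\set{c(\theta_i)}{i<\tau}=\set{\eta<\gamma}{c(z)\in L_\eta\prec L_\gamma}.
\end{equation}
For $i<\tau$, the set $K\cap L_{\theta_i}$ is closed under the definable Skolem functions of $L_\Theta$. It is therefore elementary in $K$, and so its image $L_{c(\theta_i)}$ is elementary in $L_\gamma$.

Conversely, let $\eta=c(\theta)$ belong to the right-hand side. The $\theta_i$ with $i<\tau$ are cofinal in the ordinals of $K$, so $\theta<\theta_i$ for some $i<\tau$. Then $L_\eta\prec L_{c(\theta_i)}$, and this statement is absolute to $L_\gamma$. Hence $z\in L_\theta\prec L_{\theta_i}$, and $\theta=\theta_k$ for some $k<i$.

Now $L_\beta$ contains the satisfaction relation of $L_\gamma$. By \eqref{eq:levels} it contains $\seq{c(\theta_i)}{i<\tau}$. Every element of $L_\gamma$ is definable in $L_\gamma$ from these ordinals, $c(z)$, and ordinals $\leq\lambda$. As $\tau\leq\lambda$, we get $L_\beta\models|L_\gamma|=\lambda$. Finally, by \eqref{eq:psi}, $p_i^b$ is the unique $y$ with $L_\gamma\models\psi(y,c(\theta_i),c(z),b)$. So $L_\beta$ can compute $\seq{p_i^b}{i<\tau}$.
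\end{proof}

By the claim, $\gamma$ is the largest adequate ordinal with $L_\gamma\models\delta=\lambda^+$. Therefore $\delta\in S^\lambda_m\subseteq S^\lambda_{n(b)}$. A limit point of $u=\bigcup_{i<\tau}u(p_i^b)$ is either $\delta$ or a limit point of some $u(p^b_i)$, so it belongs to $S^\lambda_{n(b)}$. This finishes the proof when $b$ is regular.

Suppose that $b$ is singular. We check Definition~\ref{def:sing} for $p_\tau^b$, with height $\delta$. Clause (1) holds because the heights $h(p_i^b)$ are cofinal in $\delta$. For the same reason $u(p_\tau^b)=u$, which gives clause (3).

For clause (2), note that $\beta_\lambda(\delta)>\gamma$, since $\delta$ is a cardinal in $L_\gamma$. By the claim, the function $e(j)=\sup\dom(p^b_\tau)_j$ belongs to $L_{\beta_\lambda(\delta)}\cap\prod_j\mu_j$. Hence $e<^*f_\delta$, and so $e<^*f_\xi$ for all $\xi\geq\delta$, as required.
\end{proof}

\begin{prop}\label{prop:finite}
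Let $F$ be any support.
\begin{enumerate}
\item $L[G_F]$ has the same cardinals and cofinalities as $L$.
\item Let $\theta$ be an uncountable limit cardinal. Every bounded subset of $\theta$ in $L[G_F]$ belongs to $L[G_E]$ for some support $E\subseteq T_\theta$.
\end{enumerate}
\end{prop}
\begin{proof}
Enlarging $F$, we may assume that it is generated by leaves. Let $\rho$ be an infinite regular cardinal, and use the notation above.

If $r\leq p^\uparrow$ in $\Q^\uparrow$, put the data removed from $p$ back into $r$. By Remark~\ref{rem:bounded} the result is a condition $q\leq p$, and $q^\uparrow=r$. So the order-preserving map $p\mapsto p^\uparrow$ is a projection. Hence $H=G\cap\Q^\uparrow$ is generic, and $L[G_F]$ is an extension of $L[H]$ by
\[\Q/H=\set{p\in\Q}{p^\uparrow\in H}.\]
By Proposition~\ref{prop:dist}, $L[H]$ has no new $\rho$-sequences of ordinals.

Let $p^\downarrow$ record the data removed from $p$, omitting the components $w$ at regular leaves with $\lambda(b)=\rho$. By GCH there are at most $\rho$ possible values of $p^\downarrow$. Indeed, a singular leaf of length $\nu$ contributes only if $\nu<\rho$, and then in at most $\rho^\nu=\rho$ ways. A regular leaf contributes in at most $\lambda(b)^+\leq\rho$ ways if $\lambda(b)<\rho$, and in $\rho^{<\rho}=\rho$ ways if $\lambda(b)=\rho$.

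(1) Two members of $\Q/H$ with the same $p^\downarrow$ are compatible in $\Q/H$: extend their upper parts within $H$, and take unions of the omitted components $w$. So $\Q/H$ is $\rho^+$-c.c.\ in $L[H]$. It follows that the range of any function from $\rho$ to the ordinals in $L[G_F]$ is covered by a set of size $\rho$ in $L$. As $\rho$ was arbitrary, cofinalities are preserved, and hence so are cardinals.

(2) Let $X\subseteq\alpha<\theta$ be in $L[G_F]$. Choose $\rho$ with $\alpha\leq\rho<\theta$, different from $\lambda(b)$ for every leaf $b\in F$. Then $E=\set{t\in F}{\lambda(t)\leq\rho}$ is a support contained in $T_\theta$. Let $\Q'$ be the set of conditions with domain $E$, so that $|\Q'|\leq\rho$. The map $p\mapsto(p^\uparrow,p\res E)$ is an isomorphism of $\Q$ with $\Q^\uparrow\times\Q'$. In $L[H]$, the set $X$ has a $\Q'$-name given by a subset of $\alpha\times\Q'$. This subset is in $L$, so $X\in L[G_E]$.
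\end{proof}

\section{The model}\label{sec:model}
For an ordinal $\alpha$, let
\[\X_\alpha=\set{X\subseteq\alpha}{X\in L[G_F]\text{ for some support }F}.\]

\begin{defn}
Let $M_0=\emptyset$ and $M_{\alpha+1}=\Def(M_\alpha)\cup\X_\alpha$, and take unions at limit stages. Here $\Def(M_\alpha)$ is the set of subsets of $M_\alpha$ definable over $(M_\alpha,\in)$ with parameters. Let $M=\bigcup_\alpha M_\alpha$.
\end{defn}

By induction, $M_\alpha$ is transitive and its ordinals are those below $\alpha$. Let $\theta>\alpha$ be an uncountable limit cardinal. By Proposition~\ref{prop:finite}(2), only supports contained in $T_\theta$ are needed to compute $\X_\beta$ for $\beta\leq\alpha$. Hence $\seq{M_\beta}{\beta\leq\alpha}$ belongs to $L[G_{T_\theta}]$, and is uniformly definable there from $\alpha$ and $G_{T_\theta}$.

We regard $M$ as a structure with $\in$ and a predicate for the relation $y\in M_\alpha$. Another induction on $\alpha$, together with the fact that finite unions of supports are supports, gives the following.

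\begin{remark}\label{rem:def}
For each $y\in M$ there is a support $F$ such that $y$ is definable in $M$ from finitely many ordinals and sets of ordinals in $L[G_F]$.
\end{remark}

The union $L[G]=\bigcup_A L[G_A]$ is not a model of ZFC, so the axioms of ZF in $M$ have to be checked directly. We use only the following about $L[G]$.

\begin{fact}[see \cite{Zarach,HKLNS}]
Suppose that a definable class forcing over a countable transitive model of ZFC is the union of a definable increasing chain of set-sized complete subforcings. Then it satisfies the forcing theorem for formulas with $\in$ and a predicate for the generic filter. That is, the forcing relation of each formula is definable in the ground model, and every statement true in a generic extension is forced by a member of the generic filter.
\end{fact}

This applies to $\PP=\bigcup_\theta\PP_{T_\theta}$, by Lemma~\ref{lem:glue}. Each inner model $L[G_{T_\theta}]$ is definable in $(L[G],\in,G)$, uniformly in $\theta$. So the relation $y\in M_\alpha$ is definable there as well, by a formula which does not depend on $G$.

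\begin{lemma}[Local definability]\label{lem:def}
For every base $A$ and every formula $\varphi$ in the language of $M$, the class
\[\set{\vec y\in M\cap L[G_A]}{M\models\varphi(\vec y)}\]
is definable with parameters in $L[G_A]$.
\end{lemma}
\begin{proof}
Let $\dot y$ be a tuple of $\PP_A$-names, and let $\Phi(\dot y)$ say that their values lie in $M$ and satisfy $\varphi$ there. Suppose that $p\Vdash\Phi(\dot y)$ and $q\Vdash\neg\Phi(\dot y)$, and that $p\res A$ and $q\res A$ are compatible. Take $\pi$ as in Lemma~\ref{lem:perm}, and a generic $G'$ containing $\pi p$ and $q$. Then $\pi^{-1}G'$ is a generic filter containing $p$. It agrees with $G'$ on $\PP_A$, so it gives $\dot y$ the same values. By \eqref{eq:inv} it gives the same sets $\X_\alpha$, and hence the same hierarchy $M_\alpha$. This is a contradiction.

Therefore $\Phi(\dot y)$ is true in $L[G]$ if and only if there is $p\in\PP$ with $p\Vdash\Phi(\dot y)$ and $p\res A\in G_A$. This can be expressed in $L[G_A]$.
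\end{proof}

\begin{cor}\label{cor:cof}
Every set of ordinals in $M$ belongs to $L[G_F]$ for some support $F$.
\end{cor}
\begin{proof}
Combine Remark~\ref{rem:def} with Lemma~\ref{lem:def} for $A=F$.
\end{proof}

The next lemma is where the sharing of nodes between branches is needed.

\begin{lemma}[Stabilization]\label{lem:stab}
For every $a\in M$ there is a base $A'$ such that every subset of $a$ in $M$ belongs to $L[G_{A'}]$.
\end{lemma}
\begin{proof}
Choose $A=T_\theta$ with $a\in L[G_A]$, and fix in $L[G_A]$ a bijection between $a$ and an ordinal $\alpha$. Let $A'=T_{\theta'}$, where $\theta'$ is an uncountable limit cardinal above $\theta$ and $|\alpha\times\PP_A|$.

Let $y\subseteq a$ be in $M$. By Remark~\ref{rem:def} and Lemma~\ref{lem:def}, $y\in L[G_{A\cup F}]$ for some support $F$. Let $X\subseteq\alpha$ be the image of $y$ under the bijection, and let $\dot X$ be a $\PP_{A\cup F}$-name for it. Put
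\[Z=\set{(\xi,p\res A)}{\xi<\alpha,\ p\in\PP_{A\cup F},\ p\Vdash\check\xi\in\dot X,\ p\res F\in G_F}.\]
This is a subset of $\alpha\times\PP_A$ in $L[G_F]$. By Proposition~\ref{prop:finite}(2), $Z\in L[G_{A'}]$.

A condition $p\in\PP_{A\cup F}$ belongs to $G$ exactly when both $p\res A$ and $p\res F$ do, since any common extension of these two extends $p$. Hence
\[X=\set{\xi}{(\xi,q)\in Z\text{ for some }q\in G_A}.\]
So $X$, and with it $y$, belongs to $L[G_{A'}]$.
\end{proof}

\begin{thm}\label{thm:ZF}
$M$ is a model of ZF, with the same ordinals, cardinals and cofinalities as $L$. It contains an $n$-code for every ladder and every $n<\omega$.
\end{thm}
\begin{proof}
Extensionality, Foundation, Infinity, Pairing and Union follow from the form of the hierarchy, as they do for $L$.

For Power Set, fix $a\in M$ and take $A'$ as in Lemma~\ref{lem:stab}. By Lemma~\ref{lem:def}, the set $\mathcal P(a)\cap M$ belongs to $L[G_{A'}]$, and the function sending each of its members $y$ to the least $\beta$ with $y\in M_\beta$ is definable there. So this function is bounded, say by $\beta$. Then $\mathcal P(a)\cap M\in\Def(M_\beta)$.

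For Separation and Replacement we prove reflection. Given a formula $\varphi(v,\vec y)$ and an ordinal $\alpha$, let $e_\varphi(\alpha)$ be the least $\beta$ such that, whenever $\vec y\in M_\alpha$ and $M\models\exists v\,\varphi(v,\vec y)$, there is a witness in $M_\beta$. Such a $\beta$ exists by Lemma~\ref{lem:def} and Replacement in any $L[G_A]$ containing $M_\alpha$.

The relation $e_\varphi(\alpha)=\beta$ is definable in $M$. By Lemma~\ref{lem:def} for $A=\emptyset$, the function $e_\varphi$ is definable in $L$. So any finitely many of these functions have arbitrarily large common closure points which are limit ordinals. By the Tarski--Vaught test, any finitely many $\in$-formulas are absolute between $M$ and $M_\alpha$ for arbitrarily large $\alpha$. As $\Def(M_\alpha)\subseteq M$, Separation and Replacement follow.

Thus $M$ is a transitive model of ZF with the ordinals of $L$, and in particular $L\subseteq M$. Cardinals and cofinalities are preserved by Corollary~\ref{cor:cof} and Proposition~\ref{prop:finite}(1). The codes given by Corollary~\ref{cor:codes} belong to $M$, since G\"odel pairing identifies them with sets of ordinals.
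\end{proof}

\section{Outer models (proof of Theorems~\ref{thm:main} and~\ref{thm:general})}\label{sec:outer}
Let $N$ be an outer model of $M$ which satisfies projective choice, and let $\kappa=\omega_1^N$. Then $\kappa$ is an uncountable cardinal of $L$. In this section $\HC$ is computed in $N$. The set $L_\kappa$ is a definable subset of $\HC$, so every relation definable over $L_\kappa$ is definable over $\HC$.

\begin{lemma}\label{lem:limit}
$\kappa$ is a limit cardinal of $L$.
\end{lemma}
\begin{proof}
Suppose that $\kappa=(\lambda^+)^L$, and fix a ladder for $\lambda$ in $L$. Let $Y_n$ be the set of $n$-codes for this ladder which belong to $N$. Since $\lambda$ is countable in $N$, we have $Y_n\subseteq\HC$. The sequences $\seq{f_\xi}{\xi<\kappa}$ and $\seq{S^\lambda_n}{n<\omega}$ are definable over $L_\kappa$. So the relations $\xi\in U(x)$ and $x\in Y_n$ are definable over $\HC$.

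Definition~\ref{def:code} refers only to $x$ and to objects of $L$. Hence the $n$-codes of $M$ are still $n$-codes in $N$, and each $Y_n$ is nonempty by Theorem~\ref{thm:ZF}. Lemma~\ref{lem:HC} gives a sequence $\seq{x_n}{n<\omega}\in\HC$ with $x_n\in Y_n$.

Let $\alpha_0=0$, and let $\alpha_{k+1}$ be the least $\alpha<\kappa$ such that each of $U(x_0),\dots,U(x_k)$ meets the interval $(\alpha_k,\alpha)$. This sequence is definable over $\HC$, so by Lemma~\ref{lem:HC} its supremum $\delta$ is below $\kappa$. But $\delta$ is a limit point of every $U(x_n)$. Therefore $\delta\in\bigcap_n S_n^\lambda$, which is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $M$ as in Theorem~\ref{thm:ZF}, and $N,\kappa$ as above. By Lemma~\ref{lem:limit}, $L_\kappa$ is closed under the power set operation of $L$. So it satisfies all axioms of ZFC except possibly Replacement.

If Replacement fails, there are $a\in L_\kappa$ and an unbounded function from $a$ to $\kappa$ which is definable over $L_\kappa$. Compose it with an enumeration of $a$ in $N$. The result is an unbounded function from $\omega$ to $\kappa$ definable over $\HC$, contrary to Lemma~\ref{lem:HC}. Thus $L_\kappa\models\ZFC$.

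If $N$ satisfies $\AC_\omega(\R)$, then it satisfies projective choice, and $\kappa$ is regular in $N$. So $\kappa$ is a regular limit cardinal of $L$, that is, it is inaccessible in $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} to the minimal transitive model of ZF. This model is countable and satisfies $V=L$, and none of its proper levels $L_\kappa$ satisfies ZFC.
\end{proof}

By a classical argument, the failure can be expressed in terms of elementary analysis.

\begin{cor}
In every outer model of the model of Theorem~\ref{thm:main}, there is a projective set $Z\subseteq\R$ such that $0$ is in the closure of $Z$, but no sequence from $Z$ converges to $0$.
\end{cor}
\begin{proof}
Let $P$ witness the failure of projective choice. Using a fixed sequence of Borel injections, place a copy $Z_k$ of $P_0\times\dots\times P_k$ in the interval $(\frac1{k+2},\frac1{k+1})$. Let $Z=\bigcup_k Z_k$. A sequence from $Z$ converging to $0$ would meet infinitely many of the $Z_k$, and so would yield a member of $\prod_kP_k$.
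\end{proof}

\section{Restoring fragments of choice (proof of Proposition~\ref{prop:sharp})}\label{sec:sharp}
Let $W$ be a countable transitive model of ZF, with rank initial segments $W_\alpha$. Let $\kappa\in W$ be a nonzero limit of limit ordinals, to be specified below. For $\alpha\leq\kappa$, let $\Q_\alpha$ be the finite support product of the posets $\Col(\omega,W_\beta)$ for $0<\beta<\alpha$, where conditions in $\Col(\omega,W_\beta)$ are finite partial functions. Let $g$ be $\Q_\kappa$-generic over $W$, with restrictions $g_\alpha$, and put
\[R=\bigcup_{\alpha<\kappa}\R\cap W[g_\alpha],\qquad N=W(R).\]
Here $W(R)$ is the least transitive model of ZF containing $W\cup\{R\}$.

Every member of $N$ is definable in $W[g]$ from $R$, a member of $R$ and a member of $W$. Permuting $\omega$ separately in each factor preserves every $W[g_\beta]$, and these automorphisms witness the weak homogeneity of each tail of the product. So a statement about $R$, the models $W[g_\beta]$ and parameters from $W[g_\alpha]$ is decided by a condition in $g_\alpha$. In particular, $R$ is the set of reals of $N$.

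Let $P\subseteq\omega\times R$ be a member of $N$ with nonempty sections. Fix a definition of $P$ as above, and a $\Q_\alpha$-name for its real parameter, where $\alpha<\kappa$. For $p\in\Q_\alpha$ and $k<\omega$, let $e(p,k)$ be the least $\beta<\kappa$ such that $p$ forces that $P_k$ meets $W[\dot g_\beta]$. If there is none, let $e(p,k)=0$. Then $e\in W$. By homogeneity, for each $k$ there is $p\in g_\alpha$ such that $P_k$ meets $W[g_{e(p,k)}]$.

Suppose that $e$ is bounded by some $\beta<\kappa$. Then every $P_k$ meets $\R\cap W[g_\beta]$. Each real of $W[g_\beta]$ has a name given by a subset of $\Q_\beta\times\omega$, and the set of these names is collapsed before stage $\kappa$. So a single member of $R$ enumerates $\R\cap W[g_\beta]$. Taking the first point of each $P_k$ in this enumeration gives a choice sequence in $N$. It therefore suffices to choose $\kappa$ so that $e$ is bounded.

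For (3), take $\kappa$ inaccessible. The domain of $e$ belongs to $W_\kappa$, so $e$ is bounded.

For (1) and (2), suppose that $P$ is defined by a formula $\varphi$ of second-order arithmetic. The quantifiers over $R$ correspond to quantifiers over the names just described, all of which belong to $W_\kappa$. By induction on formulas, the forcing relation for each statement of second-order arithmetic about $R$ is definable over $W_\kappa$. So $e$ is definable over $W_\kappa$, with parameters, by a formula which depends only on $\varphi$ and not on $\kappa$.

If $W_\kappa\models\ZF$, then $e$ is bounded by Replacement in $W_\kappa$, which proves (2). For (1), let $\varphi$ be a universal $\Sigma^1_n$ formula. By reflection in $W$, choose $\kappa$ so that $W_\kappa$ satisfies the one instance of Replacement which is needed. \qed

\end{document}
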